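\documentclass[11pt]{article}
\usepackage[top=27mm, bottom=27mm, left=25mm, right=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\title{Focal-free uniform hypergraphs and codes without the nibble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Huang, Shangguan, Zhang and Zhao expressed the asymptotic maximum sizes of focal-free uniform hypergraphs and codes in terms of the Erd\H{o}s matching number. Their lower bounds rest on two theorems about induced hypergraph packings, and through them on the R\"odl nibble. We give a short, self-contained proof of both asymptotic formulas, for all parameters. One explicit construction replaces the two packing theorems, and its verification needs only the factor theorem for polynomials and a cancellation of signs.
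\end{abstract}

\section{Introduction}

For many Tur\'an-type problems on set systems, a short count gives the right upper bound, and the real work is to find a family that comes close to it. This paper shows that for focal-free hypergraphs and codes such families can simply be written down.

We write $[n]=\{1,\ldots,n\}$, and $\binom{X}{k}$ for the collection of $k$-subsets of $X$. A hypergraph is identified with its set of edges. Throughout, $r\ge 3$.

\begin{definition}
Distinct sets $A_0,A_1,\ldots,A_{r-1}$ form an \emph{$r$-focal hypergraph} with focus $A_0$ if each element of $A_0$ lies in at least $r-2$ of $A_1,\ldots,A_{r-1}$. A hypergraph in which no $r$ edges do so is \emph{$r$-focal-free}.
\end{definition}

This notion is due to Alon and Holzman~\cite{AH}. Write $f_r(n,k)$ for the largest size of an $r$-focal-free $\mH\subseteq\binom{[n]}{k}$. Alon and Holzman proved that $f_r(n,k)=O(n^{\lceil (r-2)k/(r-1)\rceil})$ for fixed $r$ and $k$, and Huang, Shangguan, Zhang and Zhao~\cite{HSZZ} found the precise asymptotics. The answer involves the largest size $m(k,s,\lambda)$ of a subfamily of $\binom{[k]}{s}$ with no $\lambda$ pairwise disjoint members, where $m(k,0,\lambda)$ is read as $0$. This number is the subject of the Erd\H{o}s Matching Conjecture~\cite{Erdos}; its value will not be needed.

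\begin{theorem}[{\cite[Theorem 1.2]{HSZZ}}]\label{thm:hypergraph}
Fix $r\ge3$ and $k\ge2$. Put $t=\lceil\frac{(r-2)k}{r-1}\rceil$, and define $\lambda\in[r-1]$ by $r-1\mid k+\lambda$. Then
\[
\lim_{n\to\infty} f_r(n,k)\Big/\binom{n}{t}=\frac{1}{\binom{k}{t}-m(k,\lfloor\frac{k}{r-1}\rfloor,\lambda)}.
\]
\end{theorem}

There is a parallel problem for codes, which also comes from~\cite{AH}.

\begin{definition}
Distinct vectors $\bm x^0,\bm x^1,\ldots,\bm x^{r-1}\in[q]^n$ form an \emph{$r$-focal code} with focus $\bm x^0$ if, in each coordinate, at least $r-2$ of $\bm x^1,\ldots,\bm x^{r-1}$ agree with $\bm x^0$. A code in which no $r$ words do so is \emph{$r$-focal-free}.
\end{definition}

Write $f_r^q(n)$ for the largest size of an $r$-focal-free code in $[q]^n$. Its order of magnitude for large $q$ was found in~\cite{AH}, and the leading constant in~\cite{HSZZ}.

\begin{theorem}[{\cite[Theorem 1.5]{HSZZ}}]\label{thm:code}
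Fix $r\ge3$ and $n\ge2$. Put $t=\lceil\frac{(r-2)n}{r-1}\rceil$, and define $\lambda\in[r-1]$ by $r-1\mid n+\lambda$. Then
\[
\lim_{q\to\infty} f_r^q(n)\big/q^{t}=\frac{\binom{n}{t}}{\binom{n}{t}-m(n,\lfloor\frac{n}{r-1}\rfloor,\lambda)}.
\]
\end{theorem}

The difficulty in both theorems is the lower bound. In~\cite{HSZZ} it is deduced from the induced packing theorem of Frankl and F\"uredi~\cite{FF} for hypergraphs, and from a multipartite version due to Liu, Ma and Shangguan~\cite{LMS} for codes. These packing theorems are proved by choosing a random family of $t$-sets, showing that an auxiliary hypergraph is then nearly regular with small codegrees, and applying the matching theorem of Frankl and R\"odl~\cite{FR} or Pippenger (see~\cite{PS}). The matching theorem is in turn proved by R\"odl's nibble~\cite{Rodl}.

We prove Theorems~\ref{thm:hypergraph} and~\ref{thm:code} from first principles. The proof uses no probability, and it quotes no theorem on packings, matchings or designs. The construction is explicit, as was asked for in the concluding section of~\cite{HSZZ}.

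The idea is as follows. We need many $k$-sets that meet pairwise in at most $t$ points, and we need to control \emph{which} $t$-subsets of each may be shared. Graphs of polynomials of degree at most $t$ have the first property. If two such polynomials agree at $t$ points, then their constant terms differ, up to sign, by the difference of their $X^t$-coefficients times the product of those points. We use several polynomials side by side, one for each way of putting signs on the evaluation points, and require their constant terms to sum to zero. The products belonging to different $t$-sets are then orthogonal. Hence the $X^t$-coefficients can store an arbitrary label for every $t$-set, and agreement on a $t$-set forces equal labels there (Lemma~\ref{lem:codes}). To prevent a $t$-set from being shared, we give it a label that is not used again.

\paragraph{Outline of the paper.}
Theorem~\ref{thm:hypergraph} is proved in Section~\ref{sec:hypergraphs}, with the upper bound in Section~\ref{sec:upper} and the construction in Section~\ref{sec:lower}. Both are stated in a form from which Theorem~\ref{thm:code} follows at once, as we check in Section~\ref{sec:codes}. Section~\ref{sec:conclusion} discusses the scope and limits of the method.

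\paragraph{Related work.}
What is new here is Lemma~\ref{lem:codes} and its use in place of the packing theorems. The upper bound is the argument of \cite[Lemma 2.3 and Remark 2.4]{HSZZ}, repeated for completeness; counting own subsets goes back to work on cover-free families and frameproof codes~\cite{EFF,FF,Blackburn}. The choice of the pattern $\mF$ in Section~\ref{sec:lower} and the final check of focal-freeness also follow~\cite{HSZZ}. Our label $0$ plays the part of the sparse random family of $t$-sets that is set aside for non-edges in~\cite{FF,LMS}. The later work known to us keeps the probabilistic route. Zhong, Huang and Zhang~\cite{ZHZ} generalize both theorems using the same two packing results, and Liu, Shangguan and Zhang~\cite{LSZ} obtain stronger induced packings from conflict-free hypergraph matchings.

The closest relative of our construction is the block spreading method of Wilson~\cite{Wilson}, extended to higher strength by Blanchard~\cite{Blanchard} (see also~\cite{MR}). It replaces each point of a design of large index by a vector space, and separates the blocks by linear algebra to obtain a group divisible design of index one. We follow the same plan of covering $t$-sets many times and then separating the copies in a blow-up, but we must also allow prescribed $t$-sets to be shared while no $(t+1)$-set is. Evaluating polynomials is the idea of Reed and Solomon~\cite{RS}; it was applied to focal-free codes in~\cite{AH} and to frameproof codes in~\cite{Blackburn,CZ}. For ordinary packings, in which no $t$-set is shared, Kuzjurin~\cite{Kuzjurin} gave explicit near-optimal constructions, and Martin~\cite{Martin} gave an elementary alternative proof of R\"odl's theorem. For $k\ge r-1$, ordinary packings reach the constant in Theorem~\ref{thm:hypergraph} only when $\lambda=1$.

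\section{Focal-free hypergraphs}\label{sec:hypergraphs}

We start with a restatement of the definition.

\begin{observation}\label{obs:focal}
Distinct sets $A_0,\ldots,A_{r-1}$ form an $r$-focal hypergraph with focus $A_0$ if and only if the sets $A_0\setminus A_\ell$, $\ell\in[r-1]$, are pairwise disjoint.
\end{observation}

For distinct $k$-sets these differences are nonempty. So if $k<r-1$, then every $k$-uniform hypergraph is $r$-focal-free, and $f_r(n,k)=\binom nk$, as Theorem~\ref{thm:hypergraph} asserts. For the rest of the section let $k\ge r-1$, and put
\[
s=\Big\lfloor\frac{k}{r-1}\Big\rfloor,\qquad t=k-s=\Big\lceil\frac{(r-2)k}{r-1}\Big\rceil,\qquad b=\binom kt-m(k,s,\lambda).
\]
Then $s,t\ge1$. Since $k+\lambda$ is the least multiple of $r-1$ exceeding $k$,
\begin{equation}\label{eq:lambda}
k=(r-1)(s+1)-\lambda=\lambda s+(r-1-\lambda)(s+1).
\end{equation}
In particular $\binom{[k]}{s}$ has $\lambda$ pairwise disjoint members, so $b\ge1$.

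\subsection{The upper bound of $f_r(n,k)$}\label{sec:upper}

Let $\partial_i\mH$ be the family of $i$-sets contained in an edge of $\mH$. An \emph{own subset} of an edge is a subset of it that lies in no other edge.

\begin{theorem}\label{thm:upper}
Every $r$-focal-free $k$-uniform hypergraph $\mH$ satisfies $|\mH|\le|\partial_t\mH|/b+|\partial_{t-1}\mH|$.
\end{theorem}

\begin{proof}
At most $|\partial_{t-1}\mH|$ edges have an own $(t-1)$-subset, and at most $|\partial_t\mH|/b$ edges have $b$ or more own $t$-subsets. Suppose that an edge $A$ is of neither kind. Then more than $m(k,s,\lambda)$ of its $t$-subsets are not own, so their complements in $A$ include pairwise disjoint $s$-sets $S_1,\ldots,S_\lambda$. By \eqref{eq:lambda}, the rest of $A$ splits into $(s+1)$-sets $S_{\lambda+1},\ldots,S_{r-1}$.

None of the sets $A\setminus S_\ell$ is an own subset of $A$, so for each $\ell\in[r-1]$ there is an edge $A_\ell\ne A$ with $A\setminus A_\ell\subseteq S_\ell$. The sets $A\setminus A_\ell$ are nonempty and pairwise disjoint. Hence the $A_\ell$ are distinct, and together with $A$ they form an $r$-focal hypergraph, a contradiction.
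\end{proof}

\subsection{The lower bound of $f_r(n,k)$}\label{sec:lower}

For $A\subseteq[N]\times[q]$, let $\pi(A)\subseteq[N]$ be the set of first coordinates of its elements. Call $A$ \emph{transversal} if $|\pi(A)|=|A|$.

\begin{theorem}\label{thm:lower}
Fix $N\ge k$. There is an $r$-focal-free hypergraph consisting of $(1-o(1))\binom Nt q^t/b$ transversal $k$-subsets of $[N]\times[q]$, where $o(1)\to0$ as $q\to\infty$.
\end{theorem}

All the algebra is in the next lemma. A \emph{labelling} is an arbitrary map $c:\binom{[N]}{t}\to\Z_h$, where $\Z_h=\Z/h\Z$.

\begin{lemma}\label{lem:codes}
Let $N>t\ge1$ and $h>1$ be integers with $h\equiv1\pmod{(2N)!}$, and let $Q=h^{2^N}$. There are codes $\mC_c\subseteq[Q]^N$ of size $Q^t/h$, one for each labelling $c$, with the following property. Whenever $\bm x\in\mC_c$ and $\bm x'\in\mC_{c'}$ agree on a set $T$ of $t$ coordinates,
\begin{itemize}
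\item[{\rm(i)}] if $c=c'$, then $\bm x=\bm x'$;
\item[{\rm(ii)}] $c(T)=c'(T)$;
\item[{\rm(iii)}] if $c\ne c'$, then $\bm x$ and $\bm x'$ agree in no coordinate outside $T$.
\end{itemize}
\end{lemma}

\begin{proof}
We compute in $\Z_h$, where every nonzero integer of absolute value at most $2N$ is invertible. Let
\[
\Omega=\{-1,1\}\times\{-2,2\}\times\cdots\times\{-N,N\},
\]
and identify the alphabet $[Q]$ with $\Z_h^{\Omega}$. For $\omega\in\Omega$ and $i\neq j$, the difference $\omega_i-\omega_j$ is invertible. Put
\[
\omega_S=\prod_{i\in S}\omega_i\qquad\text{and}\qquad y_c(\omega)=\sum_{S\in\binom{[N]}{t}}c(S)\,\omega_S .
\]
If $S\ne T$, then $\sum_{\omega\in\Omega}\omega_S\omega_T=0$, because changing the sign of a fixed coordinate in $S\triangle T$ pairs each term with its negative. Hence, for every $t$-set $T$,
\begin{equation}\label{eq:read}
\sum_{\omega\in\Omega}y_c(\omega)\,\omega_T=u_T\,c(T),\qquad\text{where } u_T=2^N\prod_{i\in T}i^2\text{ is invertible}.
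\end{equation}

Let $\mP_c$ be the set of tuples $P=(P_\omega)_{\omega\in\Omega}$ of polynomials in $\Z_h[X]$ such that
\[
P_\omega(X)=y_c(\omega)X^t+(\text{terms of degree less than }t)\quad\text{for all }\omega,
\qquad\text{and}\qquad\sum_{\omega\in\Omega}P_\omega(0)=0.
\]
All but one of the $t2^N$ lower coefficients can be chosen freely, and the last is then determined. So $|\mP_c|=Q^t/h$. Let $\mC_c$ consist of the words $\bm x(P)$, $P\in\mP_c$, whose $i$th symbol is
\[
x_i(P)=\big(P_\omega(\omega_i)\big)_{\omega\in\Omega}\in\Z_h^\Omega .
\]

Suppose that $P\in\mP_c$ and $P'\in\mP_{c'}$ give words that agree on $T$. For each $\omega$, the polynomial $P_\omega-P'_\omega$ has the $t$ roots $\omega_i$, $i\in T$. Their differences are invertible, so the factors $X-\omega_i$ can be divided out one after another, just as over a field. Thus
\begin{equation}\label{eq:factor}
P_\omega(X)-P'_\omega(X)=\big(y_c(\omega)-y_{c'}(\omega)\big)\prod_{i\in T}(X-\omega_i)\qquad\text{for all }\omega\in\Omega.
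\end{equation}

If $c=c'$, then \eqref{eq:factor} gives $P=P'$. This proves (i), and also that $|\mC_c|=|\mP_c|$.

Next, put $X=0$ in \eqref{eq:factor} and sum over $\omega$. By \eqref{eq:read} we get $0=(-1)^tu_T\,(c(T)-c'(T))$, which is (ii).

Finally, suppose that the words also agree in a coordinate $j\notin T$. Putting $X=\omega_j$ in \eqref{eq:factor} gives $y_c(\omega)=y_{c'}(\omega)$ for all $\omega$. Then $c=c'$ by \eqref{eq:read}, which proves (iii).
\end{proof}

It remains to choose the labellings.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\mG\subseteq\binom{[k]}{s}$ of size $m(k,s,\lambda)$ with no $\lambda$ pairwise disjoint members, and let
\[
\mF=\Big\{T\in\binom{[k]}{t}:[k]\setminus T\notin\mG\Big\},\qquad\text{so that }|\mF|=b.
\]
By symmetry, every $T\in\binom{[N]}{t}$ belongs to $\sigma(\mF)$ for the same number $D\ge1$ of injections $\sigma:[k]\to[N]$. Let $h$ be the largest integer with $h\equiv1\pmod{D\cdot(2N)!}$ and $Q:=h^{2^N}\le q$. The modulus does not depend on $q$, so $h\to\infty$ and $Q/q\to1$ as $q\to\infty$. We may assume that $h>1$.

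Let $\sigma_1,\ldots,\sigma_M$ be a list in which every injection $[k]\to[N]$ occurs $(h-1)/D$ times. Every $T\in\binom{[N]}{t}$ belongs to $\sigma_j(\mF)$ for exactly $h-1$ indices $j$, and so
\begin{equation}\label{eq:M}
Mb=(h-1)\binom Nt.
\end{equation}
For each $T$, let $c_j(T)$ run through the nonzero elements of $\Z_h$ as $j$ runs through these $h-1$ indices, and put $c_j(T)=0$ for all other $j$. The labellings $c_1,\ldots,c_M$ then satisfy
\begin{equation}\label{eq:private}
T\in\sigma_j(\mF)\quad\Longrightarrow\quad c_j(T)\ne c_{j'}(T)\ \text{ for all } j'\ne j.
\end{equation}
In particular they are distinct, since $\mF\neq\emptyset$. With the codes of Lemma~\ref{lem:codes}, let $\mH$ consist of the transversal $k$-sets
\[
A(j,\bm x)=\{(i,x_i):i\in\sigma_j([k])\},\qquad j\in[M],\quad\bm x\in\mC_{c_j}.
\]

\begin{claim}\label{claim}
Let $A=A(j,\bm x)$ and $A'=A(j',\bm x')$, where $(j,\bm x)\ne(j',\bm x')$. Then either $|A\setminus A'|\ge s+1$, or $|A\setminus A'|=s$ and $\pi(A\setminus A')\in\sigma_j(\mG)$.
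\end{claim}

To see this, suppose that $|A\setminus A'|\le s$, and choose a $t$-set $T\subseteq\pi(A\cap A')$. The words $\bm x$ and $\bm x'$ agree on $T$. By Lemma~\ref{lem:codes}(i) we have $j\ne j'$, so $\pi(A\cap A')=T$ by (iii). By (ii) and \eqref{eq:private}, $T\notin\sigma_j(\mF)$. Therefore $\pi(A\setminus A')=\sigma_j([k])\setminus T\in\sigma_j(\mG)$, and the claim follows.

Since $s\ge1$, the claim shows that the sets $A(j,\bm x)$ are distinct. By \eqref{eq:M},
\begin{equation}\label{eq:size}
|\mH|=M\cdot\frac{Q^t}{h}=\Big(1-\frac1h\Big)\binom Nt\frac{Q^t}{b}=(1-o(1))\binom Nt\frac{q^t}{b}.
\end{equation}

Now suppose that $A_0,\ldots,A_{r-1}\in\mH$ form an $r$-focal hypergraph with focus $A_0=A(j,\bm x)$. The sets $A_0\setminus A_\ell$ are pairwise disjoint by Observation~\ref{obs:focal}, and so are their images under $\pi$, because $A_0$ is transversal. As $\sigma_j(\mG)$ has no $\lambda$ pairwise disjoint members, Claim~\ref{claim} shows that at most $\lambda-1$ of these sets have size $s$, and that the others have size at least $s+1$. By \eqref{eq:lambda},
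\[
k\ge\sum_{\ell=1}^{r-1}|A_0\setminus A_\ell|\ge(r-1)(s+1)-(\lambda-1)=k+1.
\]
This contradiction shows that $\mH$ is $r$-focal-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypergraph}]
Theorem~\ref{thm:upper} gives $f_r(n,k)\le\binom nt/b+\binom n{t-1}=(1+o(1))\binom nt/b$. For the other direction, fix $N\ge k$, put $q=\lfloor n/N\rfloor$, and regard $[N]\times[q]$ as a subset of $[n]$. Theorem~\ref{thm:lower} gives
\[
\liminf_{n\to\infty}f_r(n,k)\Big/\binom nt\ \ge\ \frac{N(N-1)\cdots(N-t+1)}{N^t}\cdot\frac1b .
\]
The right-hand side tends to $1/b$ as $N\to\infty$.
\end{proof}

\section{Focal-free codes}\label{sec:codes}

Codes are the case $N=k$ of the previous section.

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Put $k=n$. The map $\bm x\mapsto\{(i,x_i):i\in[n]\}$ is a bijection from $[q]^n$ to the transversal $n$-subsets of $[n]\times[q]$. By the definitions, a code is $r$-focal-free if and only if its image $\mH$ is. If $n<r-1$, then every code is $r$-focal-free and $f_r^q(n)=q^n$, as required.

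Let $n\ge r-1$. We always have $|\partial_i\mH|\le\binom ni q^i$. So Theorem~\ref{thm:lower} with $N=n$ and Theorem~\ref{thm:upper} give
\[
(1-o(1))\binom nt\frac{q^t}{b}\ \le\ f_r^q(n)\ \le\ \binom nt\frac{q^t}{b}+\binom n{t-1}q^{t-1}.
\]
Divide by $q^t$ and let $q\to\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have derived the two asymptotic theorems of~\cite{HSZZ} from one construction. The exact values obtained there for special parameters, from designs and orthogonal arrays, are separate results and are not treated here. We close with three comments.

\begin{itemize}
\item Claim~\ref{claim} and the count \eqref{eq:size} hold for all $k>t\ge1$ and every nonempty $\mF\subseteq\binom{[k]}t$, with $s=k-t$ and $\mG$ the family of complements of the non-edges of $\mF$. Place on $A(j,\bm x)$ the copy of $\mF$ that projects to $\sigma_j(\mF)$. Two copies then share at most $t$ vertices, and a shared $t$-set is an edge of neither. Letting $N\to\infty$ as before gives $(1-o(1))\binom nt/|\mF|$ such copies on $n$ vertices. So the argument also proves the induced packing theorem of Frankl and F\"uredi~\cite{FF} and, for $\mF=\binom{[k]}t$, R\"odl's theorem~\cite{Rodl}.

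\item The only ingredient not given by a direct rule is the extremal family $\mG$. It depends on $r$ and $k$ alone, and it is already part of the definition of the limit.

\item The price of the short proof is slow convergence. For codes of length $n$, the relative error in \eqref{eq:size} is $O(q^{-1/2^n})$. For hypergraphs, the condition $h^{2^N}\le n/N$ restricts $N$ to $O(\log\log n)$, and for $t\ge2$ using only transversal sets loses a proportion of order $1/N$. Is there an equally simple construction with relative error $n^{-\varepsilon}$ for some $\varepsilon=\varepsilon(r,k)>0$?
\end{itemize}

\end{document}
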